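\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\val}{val}
\newcommand{\PL}{\mathrm{PL}}
\newcommand{\cs}{\mathbin{\#}}
\newcommand{\Z}{\mathbb Z}

\title{PL Recognition After One $S^2\times S^2$ Stabilisation is PSPACE-Hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Burke proved that PL recognition of $Z\cs_2(S^2\times S^2)$ is PSPACE-hard for every fixed closed connected PL $4$-manifold $Z$, by a reduction from the compressed word problem in Thompson's group $F$. We give a short proof, which also shows that one stabilisation is enough. The algebra consists of two amalgamations with the trefoil group along $\Z^2$. The manifold is the boundary of a regular neighbourhood of the resulting presentation complex in the boundary of a cyclic $6$-polytope. In particular, recognition of $S^2\times S^2$ is PSPACE-hard.
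\end{abstract}

\maketitle

\section{Introduction}

The \emph{recognition problem} for a closed piecewise linear (PL) manifold $X$ is to decide whether a given triangulated manifold is PL-homeomorphic to $X$. In dimension four its difficulty is only partly understood, and the connected sums $\cs_n(S^2\times S^2)$ are the usual test cases.

Markov's construction \cite{Markov} shows that the problem is undecidable for large $n$. Gordon \cite{Gordon} obtained $n=12$, and Tancer \cite{Tancer} obtained $n=9$ for recognition up to homeomorphism. Kegel--Li--Ren \cite{KLR} lowered these values to $9$ and $7$ respectively. A note added to \cite{FHK} in November 2026 reports that Gordon has reached $7$ in the PL category, and that Ren has reached $2$ in both categories. We know these last two results only through that note, and do not use them.

Burke \cite{Burke} studied the complexity of the problem. He showed that recognition of $Z\cs_2(S^2\times S^2)$ is PSPACE-hard for every fixed closed connected $Z$, and left the targets $S^2\times S^2$ and $S^4$ open. We give a simpler proof of his theorem, and settle the first of these two cases along the way.

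We keep Burke's outline. A compressed word in Thompson's group $F$ is turned into a presentation, with one generator for each gate, and the presentation is turned into a $4$-manifold. Both steps are carried out differently.

For the first step, Burke adapts a construction of Miller \cite{Miller} and Tancer \cite{Tancer}, which amalgamates along a free group of rank six. We use the relations
\[
pup=upu,\qquad v=(up)^3,
\]
where $p$ is a new generator. If $u=1$, they say that $p=v=1$. If $u$ and $v$ generate $\Z^2$, they describe an amalgam with the trefoil group, and nothing collapses. Suitable pairs $u,v$ in $F$ come from homeomorphisms with disjoint supports. The relations also imply $[u,v]=1$, so one defining relator of $F$ can be dropped. This is what saves a stabilisation.

For the second step, Burke triangulates a Kirby diagram and doubles the result. He identifies the double using spin structures, transport of spines under $3$-deformations, and the classification of thickenings. We place the presentation complex in the boundary of a cyclic polytope, where a triangulated regular neighbourhood can be written down directly. It is identified by isotoping circles in a $4$-manifold and unknotting one $2$-sphere in $S^5$.

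Several of the ideas are borrowed. Proving non-triviality by exhibiting an amalgam is the usual method for the Adian--Rabin theorem \cite{Miller}, and our amalgam is the algebraic form of gluing in a knot exterior along a torus. Kegel--Li--Ren \cite{KLR} also make relators redundant by enlarging the group, using HNN extensions. The handle argument goes back to Markov and to Andrews--Curtis \cite{AC}; its last step, by unknotting, is as in Friedl--Hirsch--Kegel \cite{FHK}. The facts about cyclic polytopes are classical \cite{Gale}. The summand $Z$ is handled by Grushko's theorem, as in \cite{Burke,FHK}.

\subsection*{Organisation of the paper}
Section~\ref{sec:prelim} lists the results we quote, and Section~\ref{sec:main} states the theorem. Sections~\ref{sec:F}--\ref{sec:presentation} contain the algebra. Section~\ref{sec:triangulation} builds the manifold and Section~\ref{sec:topology} identifies it. The proof is completed in Section~\ref{sec:proof}, and Section~\ref{sec:remarks} comments on the number of summands.

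\section{Preliminaries}
\label{sec:prelim}

\subsection*{PL topology}
All manifolds and embeddings are PL. We use four standard facts.
\begin{enumerate}[label=(T\arabic*)]
\item Let $\Sigma$ be a combinatorial $5$-sphere and $\Sigma''$ its second barycentric subdivision. For a simplex $\sigma$ of $\Sigma$, let $H_\sigma$ be the closed star of its barycentre in $\Sigma''$. For a subcomplex $L\subset\Sigma$, the union
\[
N(L)=\bigcup_{\sigma\in L}H_\sigma
\]
is a regular neighbourhood of $L$. The $H_\sigma$ form a handle decomposition of $N(L)$, in which $H_\sigma$ has index $\dim\sigma$ and core $\sigma\cap H_\sigma$, and handles of equal index are disjoint \cite[Proposition~6.9]{RS}.

\item A compact $5$-dimensional submanifold of $\Sigma$ which contains a polyhedron $L$ in its interior is a regular neighbourhood of $L$ exactly when it collapses onto $L$. Any two regular neighbourhoods of $L$ are related by a PL homeomorphism fixing $L$ \cite[Chapter~3]{RS}.

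\item Homotopic embeddings of a closed $1$-manifold in a closed $4$-manifold are ambient isotopic. Moving attaching maps of handles by an ambient isotopy does not change the resulting manifold. A $2$-handle cancels a $1$-handle if its attaching circle meets the belt sphere transversely in a single point \cite[Chapters~5 and~6]{RS}.

\item Every $2$-sphere in $S^5$ is unknotted \cite{Zeeman}. Its regular neighbourhood is therefore $S^2\times D^3$.
\end{enumerate}

\subsection*{Groups and presentations}
The factors of an amalgamated free product embed in it. The minimum number $d(G)$ of generators of a finitely generated group satisfies Grushko's formula $d(G*H)=d(G)+d(H)$. Both facts are in \cite[Chapter~IV]{LS}. We write $G(P)$ for the group given by a presentation $P$.

\begin{definition}
A \emph{replacement} changes one relator $\rho$ of a presentation to a word $\rho'$ which is equal to $\rho$ in the group defined by the \emph{other} relators. The generators stay the same.
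\end{definition}

\subsection*{Straight-line programs}
A \emph{straight-line program} $A$ over $x_0^{\pm1},x_1^{\pm1}$ is a list of gates $Y_1,\dots,Y_k$, one of which is the output. Each gate is a letter or a product $Y_jY_l$ of earlier gates. The word computed by the output gate is $\val(A)$. Bartholdi--Figelius--Lohrey--Wei\ss{} proved that deciding whether $\val(A)=1$ in Thompson's group $F$ is PSPACE-complete \cite{BFLW}.

\section{Main statement}
\label{sec:main}

An input to a recognition problem is promised to triangulate a closed PL $4$-manifold, and a reduction must keep this promise on every instance. Our reduction outputs simplicial complexes, so it applies equally when more general face pairings are allowed.

\begin{theorem}
\label{thm:main}
Fix a triangulated closed connected PL $4$-manifold $Z$ and an integer $n\geq1$. From a straight-line program $A$ over the standard generators of $F$, one can compute in polynomial time a triangulation $\mathcal T$ of a closed PL $4$-manifold such that
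\[
\val(A)=1\text{ in }F
\quad\Longleftrightarrow\quad
|\mathcal T|\cong_{\PL}Z\cs_n(S^2\times S^2).
\]
Hence PL recognition of $Z\cs_n(S^2\times S^2)$, and in particular of $\cs_n(S^2\times S^2)$, is PSPACE-hard and NP-hard under polynomial-time many-to-one reductions.
\end{theorem}

Burke's theorem is the case $n\geq2$.

\section{Commuting elements of Thompson's group \texorpdfstring{$F$}{F}}
\label{sec:F}

Throughout, $a$, $b$ and $c$ abbreviate the words
\[
a=x_0x_1^{-1},\qquad b=x_0^{-1}x_1x_0,\qquad c=x_0^{-2}x_1x_0^2,
\]
so that the standard presentation is
\[
F=\langle x_0,x_1\mid [a,b],\,[a,c]\rangle .
\]
For an increasing homeomorphism $f$ of $[0,1]$, let $s(f)$ be the identity on $[0,\frac12]$ and the rescaled copy $t\mapsto\frac12(1+f(2t-1))$ of $f$ on $[\frac12,1]$. The map $s$ is an injective homomorphism. By \cite[Theorem~3.4]{CFP}, $F$ acts faithfully on $[0,1]$, on the left, by
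\[
x_0(t)=
\begin{cases}
t/2,&0\le t\le\frac12,\\
t-\frac14,&\frac12\le t\le\frac34,\\
2t-1,&\frac34\le t\le1,
\end{cases}
\qquad\qquad x_1=s(x_0).
\]

\begin{lemma}
\label{lem:F}
The assignment $x_0\mapsto b$, $x_1\mapsto c$ defines an endomorphism $\varphi$ of $F$. For every $g\neq1$ in $F$, the elements $a$ and $\varphi(g)$ form a basis of a subgroup $\Z^2$.
\end{lemma}

\begin{proof}
The formula for $x_0$ gives $x_0^{-1}s(f)x_0=s^2(f)$ for every $f$. Hence $b=s^2(x_0)$ and $c=s^3(x_0)=s^2(x_1)$, and we take $\varphi=s^2|_F$. If $g\ne1$, then $\varphi(g)$ is nontrivial and fixes $[0,\frac34]$ pointwise. The element $a$ is nontrivial and fixes $[\frac34,1]$ pointwise, since $x_1^{-1}(t)=\frac12(t+1)$ there. Nontrivial increasing homeomorphisms have infinite order, and these two have disjoint supports.
\end{proof}

\section{The trefoil gadget}
\label{sec:gadget}

\begin{lemma}
\label{lem:trefoil}
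Consider the relations
\begin{equation}
\label{eq:gadget}
pup=upu,\qquad v=(up)^3.
\end{equation}
\begin{enumerate}[label=\textup{(\roman*)}]
\item In any group, they imply $[u,v]=1$.
\item If $u,v$ form a basis of a subgroup $\Z^2$ of a group $G$, then $G$ embeds in the group obtained by adjoining a new generator $p$ and the relations \eqref{eq:gadget}.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\Delta=upu=pup$. Then $\Delta u=p\Delta$ and $\Delta p=u\Delta$, so $(up)^3=\Delta^2$ commutes with $u$. This proves (i).

Let $B=\langle \mu,p\mid p\mu p=\mu p\mu\rangle$ be the trefoil group, and put $z=(\mu p)^3$. By (i), $\mu$ and $z$ commute. The homomorphism $B\to\mathrm{SL}_2(\Z)$ given by
\[
\mu\mapsto\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
p\mapsto\begin{pmatrix}1&0\\-1&1\end{pmatrix}
\]
sends $z$ to $-I$. So $\mu^iz^j=1$ forces $i=0$, and the exponent sum then gives $6j=0$. Thus $\mu,z$ form a basis of a subgroup $\Z^2$ of $B$. The group in (ii) is the amalgam $G*_{\Z^2}B$ which identifies $u$ with $\mu$ and $v$ with $z$.
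\end{proof}

\section{The presentation associated to a compressed word}
\label{sec:presentation}

Let $A$ have gates $Y_1,\dots,Y_k$. Introduce generators $y_1,\dots,y_k$ and relators
\[
d_i=
\begin{cases}
y_ib^{\mp1},&Y_i=x_0^{\pm1},\\
y_ic^{\mp1},&Y_i=x_1^{\pm1},\\
y_i(y_jy_l)^{-1},&Y_i=Y_jY_l.
\end{cases}
\]
Let $w$ be the generator belonging to the output gate. Adjoining the $y_i$ and $d_i$ to the presentation of $F$ does not change the group, and makes $w$ equal to $\varphi(\val(A))$. Now apply the gadget to the pairs $(a,b)$ and $(w,a)$, and omit the relator $[a,b]$:
\[
P_A=\langle x_0,x_1,p,q,y_1,\dots,y_k\mid [a,c],\,r_1,r_2,r_3,r_4,\,d_1,\dots,d_k\rangle,
\]
where
\[
r_1=pap(apa)^{-1},\qquad r_2=b(ap)^{-3},\qquad
r_3=qwq(wqw)^{-1},\qquad r_4=a(wq)^{-3}.
\]
This presentation has $k+4$ generators and $k+5$ relators, all of bounded length.

\begin{lemma}
\label{lem:PA}
\leavevmode
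\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\val(A)\ne1$ in $F$, then $G(P_A)$ is nontrivial.
\item If $\val(A)=1$ in $F$, then a sequence of replacements turns the relators other than $[a,c]$ into the $k+4$ generators.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:trefoil}(i), the omitted relator $[a,b]$ follows from $r_1$ and $r_2$.

(i) Restoring $[a,b]$, we see that $G(P_A)$ is obtained from $F$ by adjoining $p$ with $r_1,r_2$, and then $q$ with $r_3,r_4$. Since $b=\varphi(x_0)$ and $w=\varphi(\val(A))$, Lemma~\ref{lem:F} shows that each of the pairs $(a,b)$ and $(w,a)$ is a basis of a subgroup $\Z^2$ of $F$. Two applications of Lemma~\ref{lem:trefoil}(ii) embed $F$ in $G(P_A)$.

(ii) The relators $[a,c],r_1,r_2,d_1,\dots,d_k$ imply the relations of $F$, and hence $w=1$. Make the following replacements in order. Each is justified by relators other than the one being changed.
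\[
\begin{array}{ll}
r_3\rightsquigarrow q & \text{because } w=1,\\
r_4\rightsquigarrow a & \text{because } w=q=1,\\
r_1\rightsquigarrow p & \text{because } a=1,\\
r_2\rightsquigarrow x_1 & \text{because } a=p=1,\text{ so that } x_0=x_1 \text{ and } r_2=b=x_1,\\
a\rightsquigarrow x_0 & \text{because } x_1=1.
\end{array}
\]
The relators $x_0$ and $x_1$ now give $b=c=1$, so we may replace $d_i$ by $y_i$ for $i=1,\dots,k$ in turn.
\end{proof}

\section{From a presentation to a subcomplex of the \texorpdfstring{$5$}{5}-sphere}
\label{sec:triangulation}

Let $P=\langle z_1,\dots,z_m\mid\rho_1,\dots,\rho_r\rangle$ be a presentation with nonempty relators. Its presentation complex is a wedge $\Gamma$ of $m$ circles with one polygon attached for each relator. Cone each polygon from its centre and subdivide barycentrically twice. The result is a simplicial $2$-complex $K$ of size linear in that of $P$. Label its vertices by distinct elements of $\{1,\dots,\nu\}$, where $\nu$ is the larger of $7$ and the number of vertices.

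Let $\Sigma$ be the boundary of the cyclic polytope
\[
\operatorname{conv}\{(t,t^2,\dots,t^6):t=1,\dots,\nu\}\subset\mathbb R^6.
\]
Affine functions on $\mathbb R^6$ restrict to the curve $(t,\dots,t^6)$ as the polynomials of degree at most six. A hyperplane therefore contains at most six of the points, and $\Sigma$ is a combinatorial $5$-sphere. A six-element set $I$ spans a facet exactly when $\prod_{i\in I}(t-i)$ does not change sign on $\{1,\dots,\nu\}$. Every set $I$ of at most three points spans a face, as the polynomial $\prod_{i\in I}(t-i)^2$ shows. So $K$ is a subcomplex of $\Sigma$. With the notation of (T1), set
\[
X(P):=\partial N(K).
\]

\begin{lemma}
\label{lem:algorithm}
The complex $X(P)$ triangulates a closed PL $4$-manifold, and can be computed from $P$ in polynomial time.
\end{lemma}

\begin{proof}
The first claim holds by (T1). List the facets of $\Sigma$ by testing all six-element sets, and subdivide twice to get at most $(6!)^2\nu^6$ simplices of dimension five. Those containing the barycentre of a simplex of $K$ make up $N(K)$. The $4$-simplices which lie in exactly one of these make up $X(P)$.
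\end{proof}

\section{Topology of the neighbourhood}
\label{sec:topology}

Let $V$ be a $5$-ball with $m$ $1$-handles, whose cores identify $\pi_1(V)$ with the free group on $z_1,\dots,z_m$. A $5$-manifold $W$ \emph{realises} $P$ if it is PL-homeomorphic to such a $V$ with disjoint $2$-handles attached along circles representing the conjugacy classes of $\rho_1,\dots,\rho_r$. No condition is placed on the framings.

Turning the handles upside down builds $W$ from a collar on $\partial W$ using only handles of index at least three. So $\partial W$ is connected, and inclusion induces an isomorphism
\begin{equation}
\label{eq:pi1}
\pi_1(\partial W)\cong\pi_1(W)\cong G(P).
\end{equation}
In particular, loops in $\partial W$ which are freely homotopic in $W$ are freely homotopic in $\partial W$.

\begin{lemma}
\label{lem:realise}
The manifold $N(K)$ realises $P$. Hence $X(P)$ is connected and $\pi_1(X(P))\cong G(P)$.
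\end{lemma}

\begin{proof}
Choose a triangle $\tau_j$ of $K$ in the $j$-th polygon, and remove the interiors of these triangles to obtain $K_0$. Each punctured polygon collapses onto its outer boundary, so $K_0$ collapses onto $\Gamma$. By (T2), $N(K_0)$ is PL-homeomorphic to $N(\Gamma)$ by a map fixing $\Gamma$. Merging the handles along a maximal tree of $\Gamma$ exhibits $N(\Gamma)$ as a ball with one $1$-handle for each generator.

By (T1), $N(K)$ is $N(K_0)$ with the $2$-handles $H_{\tau_j}$ attached. The attaching circle of $H_{\tau_j}$ is homotopic in $N(K_0)$ to $\partial\tau_j$, and hence, across the punctured polygon, to the loop $\rho_j$.
\end{proof}

\begin{lemma}
\label{lem:replace}
If $W$ realises $P$, and $P'$ is obtained from $P$ by a replacement, then $W$ realises $P'$.
\end{lemma}

\begin{proof}
Suppose that $\rho$ is replaced by $\rho'$. Write $W=W_0\cup h$, where $h$ is the $2$-handle for $\rho$, with attaching circle $\gamma$. By \eqref{eq:pi1} applied to $V$, some loop $\gamma'\subset\partial V$ represents $\rho'$. By general position, we may take $\gamma'$ embedded and disjoint from the other attaching circles, and then push it off their attaching regions. Thus $\gamma'\subset\partial W_0$.

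The group $\pi_1(W_0)$ is defined by the other relators, so $\gamma$ and $\gamma'$ are freely homotopic in $W_0$, and hence in $\partial W_0$. By (T3), we may reattach $h$ along a thin neighbourhood of $\gamma'$ without changing the PL type of $W$.
\end{proof}

\begin{lemma}
\label{lem:standard}
If replacements turn $P$ into $\langle z_1,\dots,z_m\mid z_1,\dots,z_m,\rho\rangle$ for some word $\rho$, then $X(P)\cong_{\PL}S^2\times S^2$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:realise} and~\ref{lem:replace}, $N(K)$ realises the latter presentation. Its first $m$ attaching circles are homotopic in $\partial V$ to disjoint circles, the $i$-th of which runs once over the $i$-th $1$-handle and misses the others. By (T3), we may isotope them to these circles, carrying the last handle along, and cancel all the $1$-handles. So $N(K)$ is a $5$-ball with a single $2$-handle.

Regard the ball as the cone on its boundary. The core of the handle and the cone on its attaching circle form a $2$-sphere $S$ in the interior of $N(K)$. The handle collapses onto its core and attaching region, and a cone collapses onto any subcone, so $N(K)$ collapses onto $S$. By (T2), $N(K)$ is a regular neighbourhood of $S$ in the $5$-sphere $\Sigma$. By (T4) it is $S^2\times D^3$, whose boundary is $S^2\times S^2$.
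\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

Replacing $Z$ by $Z\cs_{n-1}(S^2\times S^2)$, we may assume that $n=1$. After two barycentric subdivisions, we may also assume that the fixed triangulation of $Z$ is simplicial.

Given $A$, construct $P_A$ and $X(P_A)$. Delete an open $4$-simplex from each of $X(P_A)$ and $Z$, and identify the two boundaries simplicially. The result $\mathcal T$ triangulates a connected sum $Z\cs X(P_A)$, which is a closed PL $4$-manifold for every $A$. By Lemma~\ref{lem:algorithm}, the construction takes polynomial time.

If $\val(A)=1$ in $F$, then Lemmas~\ref{lem:PA}(ii) and~\ref{lem:standard} give $X(P_A)\cong_{\PL}S^2\times S^2$. Hence $|\mathcal T|\cong_{\PL}Z\cs(S^2\times S^2)$. The choice of gluing does not matter, because $S^2\times S^2$ has an orientation-reversing PL homeomorphism.

If $\val(A)\ne1$ in $F$, then $G(P_A)$ is nontrivial by Lemma~\ref{lem:PA}(i). Lemma~\ref{lem:realise}, van Kampen's theorem and Grushko's formula give
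\[
d\bigl(\pi_1|\mathcal T|\bigr)=d\bigl(\pi_1(Z)\bigr)+d\bigl(G(P_A)\bigr)>d\bigl(\pi_1(Z)\bigr).
\]
Since $Z\cs(S^2\times S^2)$ has fundamental group $\pi_1(Z)$, it is not PL-homeomorphic to $|\mathcal T|$.

This proves the equivalence. PSPACE-hardness follows from \cite{BFLW}, and NP-hardness from $\mathrm{NP}\subseteq\mathrm{PSPACE}$. Taking $Z=S^4$ gives the targets $\cs_n(S^2\times S^2)$. \qed

\section{Remarks on the number of summands}
\label{sec:remarks}

Burke \cite[Section~10]{Burke} observes that his construction needs two summands because $F$ has abelianisation $\Z^2$, so that two further relators are required to kill it. The first trefoil gadget removes this obstacle. The group
\[
\langle x_0,x_1,p\mid [a,c],\,r_1,\,r_2\rangle
\]
contains $F$, still has as many generators as relators, and is normally generated by the single element $a$. Only the second gadget adds a surplus relator.

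The remaining summand is carried by the relator $[a,c]$. It is never cancelled, but we use it to deduce $w=1$ and cannot simply omit it. Our argument therefore gives no lower bound for recognition of $S^4$.

\end{document}
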